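\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Tight Trade-offs for Approximate Spherical Range Counting in High Dimensions, and the Power of Subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In approximate spherical range counting, $n$ weighted points in $\RR^d$ are stored so that a query $q$ receives the total weight of a set containing every point within distance $1$ of $q$ and no point beyond distance $1+\eps$. We determine the storage--query trade-off of this problem in high dimensions in the semigroup arithmetic model. With $O(n^{1+\delta})$ stored sums, where $0\le\delta\le\eps^{-2}$, the optimal number of additions per query is $n^{1-\Theta(\eps^2(1+\delta))}$. For an idempotent operation such as the maximum, it is $n^{1-\Theta(\eps^2+\eps\sqrt\delta)}$. The lower bounds allow randomization and arbitrary data-dependent preprocessing.

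We then show that subtraction beats both bounds: $n^{1-\Omega(\eps\sqrt{1+\delta})}$ operations suffice. For exact Hamming ball queries in dimension $O(\log n)$, we obtain an $\Omega(n/\log^6 n)$ lower bound without subtraction, for any prescribed polynomial storage, and an $n^{1-\Omega(1)}$ upper bound with subtraction and linear storage.
\end{abstract}

\section{Introduction}

Range counting asks for the total weight of the input points in a query region. For Euclidean balls in high dimensions, it is natural to allow a fuzzy boundary. The input is a set $P\subset\RR^d$ of $n$ weighted points, a radius, which can be scaled to $1$, and a parameter $\eps\ge0$. A point $p$ is \emph{near} a query $q$ if $\|p-q\|\le1$, and \emph{far} if $\|p-q\|>1+\eps$. A set $S\subseteq P$ is \emph{valid} for $q$ if it contains all near points and no far point. The \emph{approximate spherical range counting} problem is to preprocess $P$ so that, given $q$, we can return the exact weight of some valid set.

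Kalavas and Psarros~\cite{KP26} recently gave a partition tree for this problem that uses near-linear space. Its query time is
\[
n^{1-\Theta(\eps^4/\log(1/\eps))}+t_q^{\varrho}\,n^{1-\varrho},
\]
where $\varrho=\Theta(\eps^2)$ and $t_q$ counts the points that are neither near nor far. At the other extreme, space $n^{\mathrm{poly}(1/\eps)}$ suffices to tabulate the answers~\cite{CLM08,HIM12}. What is the best possible query cost for a given amount of storage?

We study this question in the arithmetic model, in which the classical trade-offs for range searching were proved~\cite{Fre81,Cha89}. A \emph{structure with storage $m$} is a family of at most $m$ subsets of $P$, called \emph{generators}, whose weights are precomputed. An \emph{answer of cost $t$} expresses a valid set $S$ through generators $G_1,\dots,G_t$. The answer is
\begin{itemize}
\item \emph{disjoint} if $S$ is the disjoint union of the $G_i$;
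\item \emph{overlapping} if $S$ is the union of the $G_i$, which may intersect;
\item \emph{signed} if $\one_S=\sum_i\lambda_i\one_{G_i}$ for integers $\lambda_i$.
\end{itemize}
These correspond to adding weights, taking their maximum, and adding and subtracting them. Let $Q_\sqcup(n,m,\eps)$ be the least $t$ with the following property: every $n$-point set, in every dimension, has a random structure with storage $m$ in which each fixed query has a disjoint answer of cost at most $t$ with probability at least $2/3$. Define $Q_\cup$ and $Q_\pm$ likewise for overlapping and signed answers.

\paragraph*{Related work}
In fixed dimension, simplex range searching has cost about $n/m^{1/d}$~\cite{Cha89,Mat93}. Arya, Mount and Xia~\cite{AMX12}, improving on~\cite{BCP93}, proved the same lower bound for halfspaces and disjoint answers. For approximate ball queries in fixed dimension, Arya, Malamatos and Mount~\cite{AMM06} showed that overlapping answers have a better dependence on $\eps$ than disjoint ones. Those results cannot give a bound polynomial in $n$ for fixed $\eps$, because the cost is $O(\log n)$ when both $d$ and $\eps$ are fixed~\cite{AM00}.

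In high dimensions, most lower bounds concern near neighbor search. Space $n^{\Omega(1/\eps^2)}$ is needed for a constant number of cell probes~\cite{AIP06}. The hashing trade-off of~\cite{ALRW17} is optimal among structures whose lists are defined independently of the data. The closest result we know that allows arbitrary dependence on the data is an offline one: directed Steiner spanners have worst-case size $n^{2-\Theta(\eps)}$ (the work cited as [JPS$^+$26] in~\cite[Section~1.2]{KrP26}).

Whether subtraction helps is a long-standing theme in range searching. Chazelle~\cite{Cha04} showed that field operations give a polynomial speedup for an offline variant of line range searching.

\paragraph*{Our Results}
Our main theorem settles both trade-offs without subtraction. The constants hidden in the exponents are absolute.

\begin{theorem}[Summary of Theorems~\ref{thm:disjoint}, \ref{thm:overlap} and~\ref{thm:upper}]\label{thm:main}
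Fix $\eps\in(0,1)$ and $0\le\delta\le\eps^{-2}$, and let $m=2n^{1+\delta}$. For all sufficiently large $n$,
\[
Q_\sqcup(n,m,\eps)=n^{1-\Theta(\eps^2(1+\delta))}
\qquad\text{and}\qquad
Q_\cup(n,m,\eps)=n^{1-\Theta(\eps^2+\eps\sqrt\delta)}.
\]
\end{theorem}

The first formula reads $n/m^{\Theta(\eps^2)}$. It is the classical trade-off with $\eps^{-2}$ in place of the dimension. It applies to every partition tree, including that of~\cite{KP26}. The hard queries are uniform on the Boolean cube, so knowing the query distribution, as in the query-driven preprocessing of~\cite{KP26}, does not help. The second formula has the shape of the hashing trade-off of~\cite{ALRW17}, but here the stored sets are unrestricted.

Both lower bounds fail once subtraction is allowed.

\begin{theorem}[Simplified version of Theorem~\ref{thm:signed}]
In the setting of Theorem~\ref{thm:main}, $Q_\pm(n,m,\eps)\le n^{1-\Omega(\eps\sqrt{1+\delta})}$.
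\end{theorem}

Thus, for small $\eps$, linear storage with subtraction achieves a query cost that requires storage $n^{\Omega(1/\eps)}$ with additions alone. There is also a separation for exact queries.

\begin{theorem}[From Theorems~\ref{thm:disjoint} and~\ref{thm:exact}]\label{thm:sep}
For every fixed $\delta\ge0$ there is a dimension $d=O(\log n)$ in which exact Hamming ball queries of radius $d/2$ behave as follows. Some $n$-point set requires cost $\Omega(n/\log^6n)$ for disjoint answers with storage $2n^{1+\delta}$. Every $n$-point set admits signed answers of cost $n^{1-\Omega_\delta(1)}$ with storage $2n$.
\end{theorem}

The lower bounds rest on one geometric fact. If a big generator can be used by many queries, then most of its points lie deep inside those queries on average. Most points of a high-dimensional ball lie close to its boundary, so the ball cannot be tiled by such generators. The upper bound with subtraction comes from a polynomial with few monomials that recognizes the bias of a coin.

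The model charges only for operations on weights. Our lower bounds therefore hold however the generators are located, while our upper bounds do not account for the time to locate them. We do not determine $Q_\pm$. We do prove a polynomial lower bound for signed answers with moderate coefficients (Theorem~\ref{thm:limit}).

\paragraph*{Organization}
Section~\ref{sec:prel} collects notation and auxiliary lemmas. Section~\ref{sec:rect} proves the geometric fact above. Section~\ref{sec:lower} derives the lower bounds, and Section~\ref{sec:upper} matches them. Section~\ref{sec:sub} treats subtraction.

\begin{table}[h]
\centering
\caption{Query cost with storage $2n^{1+\delta}$. Both bounds in the last row hold for coefficients of absolute value at most $n^{1/4}$.}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
\textbf{Answers}&\textbf{Lower bound}&\textbf{Upper bound}\\\hline
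Disjoint&$n^{1-O(\eps^2(1+\delta))}$&$n^{1-\Omega(\eps^2(1+\delta))}$\\
Overlapping&$n^{1-O(\eps^2+\eps\sqrt\delta)}$&$n^{1-\Omega(\eps^2+\eps\sqrt\delta)}$\\
Signed&$n^{1/4-O(\eps\sqrt{1+\delta})}$&$n^{1-\Omega(\eps\sqrt{1+\delta})}$\\\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prel}

Unless stated otherwise, $\eps\in(0,1)$ and $\delta\in[0,\eps^{-2}]$ are fixed, $m=2n^{1+\delta}$, and $n$ is sufficiently large in terms of $\eps$ and $\delta$. The notation $\tilde O$ hides powers of $\log n$.

Let $\HH=\{-1,1\}^d$, with uniform measure $\mu$. For $p,q\in\HH$ we have $\|p-q\|^2=2d-2\ip pq$. We write $\bar A$ for the centroid of a nonempty finite set $A$. A set $B\subseteq\HH$ is \emph{large} if $\mu(B)\ge e^{-d/200}$.

For uniform $x\in\HH$ and any $z\in\RR^d$, we have $\EE e^{\ip zx}\le e^{\|z\|^2/2}$. Taking $z=\bar B$ and applying Jensen's inequality on $B$ gives $e^{\|\bar B\|^2}\le e^{\|\bar B\|^2/2}/\mu(B)$. Thus
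\begin{equation}\label{eq:centroid}
\|\bar B\|^2\le2\ln(1/\mu(B))\qquad\text{for every nonempty }B\subseteq\HH.
\end{equation}

\subsection{Random point sets}

In all lower bounds, $d\ge400\ln n$ is even and $P$ consists of $n$ independent uniform points of $\HH$. They are distinct with high probability, meaning probability $1-o(1)$. A set that is not large has measure less than $n^{-2}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:sample}
\begin{enumerate}
\item[(a)] Fix an integer $k\ge1$ and at most $2^k$ subsets of $\HH$, each of measure at most $n^{-2}$. With probability at least $1-(2/n)^k$, each of them contains fewer than $k$ points of $P$.
\item[(b)] With high probability, $\|\bar G\|^2\le16\ln n$ for all $G\subseteq P$ with $|G|\ge d$.
\end{enumerate}
\end{lemma}

\subsection{Embeddings}

Our upper bounds see the geometry only through random signs. Given independent pairs of random maps $f_i,g_i:\RR^d\to\{-1,1\}$ and an odd integer $r$, an \emph{$r$-vote} on $(p,q)$ is the bit
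\[
\one\Bigl[\,\sum_{i=1}^rf_i(p)g_i(q)>0\Bigr].
\]
The following lemma uses the random features of Rahimi and Recht~\cite{RR07}. Its proof is also in Appendix~\ref{app}.

\begin{lemma}\label{lem:vote}
In every dimension there is a distribution of pairs $(f,g)$ with these properties.
\begin{enumerate}
\item[(a)] An $r$-vote is $0$ on a given near pair, or $1$ on a given far pair, with probability at most $e^{-\eps^2r/800}$.
\item[(b)] If $r\le400/\eps^2$, then an $r$-vote is $1$ with probability at least $1/2+\beta_r$ on a near pair and at most $1/2$ on a far pair, where $\beta_r=\eps\sqrt r/120$.
\end{enumerate}
\end{lemma}

\subsection{Model}

For upper bounds we construct random structures that answer every query, and we bound the expected cost of a fixed query. Markov's inequality then gives probability $2/3$ at three times that cost.

For lower bounds, averaging allows us to fix a structure that answers at least $2/3$ of the queries in $\HH$ at the claimed cost. We call these queries \emph{good}. For each good $q$ we fix one answer, and we denote its valid set by $S_q$. A lower bound of the form $n^{1-O(x)}$ or $n^{1/2-O(x)}$ is trivial unless $x$ is below a small absolute constant, so we may assume that it is.

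\begin{lemma}\label{lem:prune}
Given at most $e^{d/200}/15$ subsets of $\HH$, there is a set $\cQ$ of good queries with $\mu(\cQ)\ge0.6$ whose intersection with each subset is empty or large.
\end{lemma}
\begin{proof}
Start with all good queries. While some intersection is neither empty nor large, delete it. Each subset causes at most one deletion, so the total loss is at most $1/15$.
\end{proof}

\section{Inner Products on Large Rectangles}\label{sec:rect}

We first show that the inner product of two vectors drawn from large sets has a lower tail of at least Gaussian size. Chakrabarti and Regev~\cite{CR12} proved a two-sided anti-concentration statement at scale $\sqrt d$ for the Gap-Hamming problem; see also~\cite{RY22}. We need a one-sided statement for deviations up to $\Omega(d)$. Its proof starts from the observation that two distributions of high entropy must vary in common directions.

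\begin{lemma}\label{lem:trace}
Let $X,X'$ be random vectors in $\{-1,1\}^\ell$ with covariance matrices $\Sigma,\Sigma'$ and entropies $\ell\ln2-\Delta$ and $\ell\ln2-\Delta'$. Then
\[
\tr(\Sigma\Sigma')\ge\ell/11-2(\Delta+\Delta').
\]
\end{lemma}
\begin{proof}
Add to $X$ an independent uniform vector from $[-1,1]^\ell$. The sum has differential entropy $\ell\ln4-\Delta$ and covariance $\Sigma+I/3$. A Gaussian maximizes entropy for a given covariance, so
\[
\det(\Sigma+I/3)^{1/\ell}\ge\frac8{\pi e}\,e^{-2\Delta/\ell}.
\]
The same holds for $X'$. A product of two positive definite matrices has positive eigenvalues. By the inequality of arithmetic and geometric means,
\[
\tr\bigl((\Sigma+I/3)(\Sigma'+I/3)\bigr)
\ge\ell\Bigl(\frac8{\pi e}\Bigr)^2e^{-2(\Delta+\Delta')/\ell}
\ge0.87\,\ell-2(\Delta+\Delta').
\]
Since $\tr\Sigma,\tr\Sigma'\le\ell$, the left side is at most $\tr(\Sigma\Sigma')+7\ell/9$. Finally, $0.87-7/9>1/11$.
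\end{proof}

Next we reveal the coordinates of both vectors in random order, as in coordinate-by-coordinate localization~\cite{CE22}, and give each revealed pair a slight negative correlation.

\begin{lemma}\label{lem:tail}
Let $A,B\subseteq\HH$ be large, and let $x\in A$ and $y\in B$ be independent and uniform. For $1\le v\le d/320$,
\[
\Pr\bigl[\ip xy<\ip{\bar A}{\bar B}-v\bigr]\ge\eta_v:=\frac{e^{-3200v^2/d}}{4d^2}.
\]
\end{lemma}
\begin{proof}
Put $\rho=80v/d\le1/4$. Independently of $x$ and $y$, choose a uniform sequence of distinct coordinates $i_1,\dots,i_{d/2}$. Step $j$ reveals $i_j$, $x_{i_j}$ and $y_{i_j}$. Let $A_j\subseteq A$ and $B_j\subseteq B$ be the vectors consistent with the first $j$ steps. Let $a_j,b_j$ be the $i_j$-th coordinates of $\bar A_{j-1},\bar B_{j-1}$. Define
\[
L_j=1-\rho\,(x_{i_j}-a_j)(y_{i_j}-b_j)\ge0,\qquad L=\prod_{j=1}^{d/2}L_j.
\]

\emph{The change of measure.}
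Given the first $j-1$ steps and $i_j$, the two differences in $L_j$ are independent and centered, with variances at most $1$. Hence
\[
\EE L=1,\qquad \EE L^2\le(1+\rho^2)^{d/2}\le e^{3200v^2/d}.
\]
Let $\nu$ be the probability measure with density $L$. Given the earlier steps, it reweights step $j$ by $L_j$. If $x$ and the coordinate sequence are fixed, then $L$ still has mean $1$ over $y$. So the joint law of $x$ and the coordinate sequence is unchanged under $\nu$, and likewise for $y$.

\emph{One step.}
Condition on the first $j-1$ steps. Let $\Sigma,\Sigma'$ be the covariance matrices of the uniform distributions on $A_{j-1},B_{j-1}$. They are supported on the $\ell=d-j+1\ge d/2$ unrevealed coordinates. Given $i_j=i$, under the original measure,
\[
\EE[(x_i-a_j)\bar A_j]=\EE[(x_i-a_j)x]=\Sigma e_i,
\]
and similarly for $y$. The conditional $\nu$-expectation of $\ip{\bar A_j}{\bar B_j}$ is therefore
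\[
\ip{\bar A_{j-1}}{\bar B_{j-1}}-\rho\ip{\Sigma e_i}{\Sigma'e_i}.
\]
Averaged over $i$, the decrease is $\rho\tr(\Sigma\Sigma')/\ell$. By Lemma~\ref{lem:trace}, this is at least
\[
\rho\bigl(1/11-4(\Delta+\Delta')/d\bigr),
\]
where $\Delta=\ell\ln2-\ln|A_{j-1}|$ and $\Delta'=\ell\ln2-\ln|B_{j-1}|$.

Revealing $j-1$ bits lowers the expected entropy by at most $(j-1)\ln2$. Thus $\EE\Delta\le\ln(1/\mu(A))\le d/200$. Since $\Delta$ depends only on $x$ and the coordinate sequence, the same bound holds under $\nu$, and likewise for $\Delta'$. The expected decrease in each step is therefore at least $\rho(1/11-1/25)\ge\rho/20$.

\emph{Conclusion.}
The density $L$ depends only on what has been revealed. So after the last step, $x$ and $y$ are conditionally independent and uniform on $A_{d/2}$ and $B_{d/2}$, also under $\nu$. Consequently $Z=\ip{\bar A}{\bar B}-\ip xy$ satisfies $\EE_\nu Z\ge\rho d/40=2v$. As $Z\le2d$, we get $\nu(Z>v)\ge1/(2d)$. By Cauchy--Schwarz, $\nu(Z>v)^2\le\Pr[Z>v]\cdot\EE L^2$, which proves the lemma.
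\end{proof}

A generator is far too sparse in $\HH$ to be large. To apply Lemma~\ref{lem:tail}, we enclose the relevant points in a set with a short description. Put
\[
K=6400,\qquad s(u)=d^5e^{Ku^2/d}.
\]

\begin{theorem}\label{thm:rect}
With high probability, $P$ has the following property. For every large $B\subseteq\HH$, every integer $b\in[-d,d]$, and every $u\in[0,d/400]$, at most $s(u)$ points $p\in P$ satisfy
\begin{equation}\label{eq:shallow}
\min_{q\in B}\ip pq\ge b\qquad\text{and}\qquad\ip p{\bar B}\le b+u.
\end{equation}
\end{theorem}
\begin{proof}
Let $v=\lceil u\rceil+2\le d/320$, and consider
\[
A=\Bigl\{x\in\HH:\ \ip x{\bar B}\le b+v,\quad\Pr_{y\in B}[\ip xy<b]<\eta_v\Bigr\}.
\]
If $A$ were large, then $\ip{\bar A}{\bar B}-v\le b$, and Lemma~\ref{lem:tail} would contradict the second condition. Hence $\mu(A)\le n^{-2}$.

Let $k=\lceil d/\eta_v\rceil$ and sample $y_1,\dots,y_k$ independently from $B$. A vector $x$ that violates the second condition has $\ip x{y_i}\ge b$ for all $i$ with probability at most $e^{-d}$. Since $2^de^{-d}<1$, we can fix a sample for which this happens to no such $x$. Round the coordinates of $\bar B$ to multiples of $1/d$, obtaining $z\in[-1,1]^d$ with $\|z-\bar B\|_1\le1$. The set
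\[
X=\{x\in\HH:\ \ip xz\le b+v-1,\quad\ip x{y_i}\ge b\text{ for all }i\}
\]
contains every vector satisfying~\eqref{eq:shallow}, and it is contained in $A$.

For a given $v$, there are at most $2^{dk}(2d+1)^{d+1}\le2^{2dk}$ sets of this form, and this family does not depend on $P$. Apply Lemma~\ref{lem:sample}(a) to its members of measure at most $n^{-2}$, and take a union bound over the fewer than $d$ values of $v$. With high probability, every such set contains at most
\[
2dk\le10d^4e^{3200v^2/d}\le s(u)
\]
points of $P$. The last step uses $v^2\le2u^2+18$ and that $d$ is sufficiently large.
\end{proof}

\section{Lower Bounds without Subtraction}\label{sec:lower}

We begin with disjoint answers. Theorem~\ref{thm:rect} forces all but a few points of each generator to have a high average inner product with the queries that use it. Disjointness lets us compare this with the average over the whole ball.

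\begin{theorem}\label{thm:disjoint}
There is an absolute constant $C$ such that, for all sufficiently large $n$, all $m\ge n$, and all $0\le\eps\le1/2000$,
\[
Q_\sqcup(n,m,\eps)=\Omega\Bigl(\frac n{m^{C\eps^2}\log^6m}\Bigr).
\]
This holds for points and queries in $\HH$, with $d=O(\log m)$ and radius $\sqrt{2d}$.
\end{theorem}
\begin{proof}
Let $d$ be the least even integer that is at least $600\ln m$, and let $P$ satisfy Theorem~\ref{thm:rect}. A point $p$ is near $q$ exactly when $\ip pq\ge0$. If it is not far, then $\ip pq\ge-(2\eps+\eps^2)d$, and hence $\ip pq\ge b:=-\lfloor3\eps d\rfloor$.

Suppose that the good queries have cost at most $t$. For each generator, take the set of good queries whose answers use it, and apply Lemma~\ref{lem:prune} to these sets. Let $B_G$ be the set of queries in $\cQ$ that use $G$. Ignore generators with empty $B_G$; every other $B_G$ is large.

Put $\theta=20\sqrt d$ and $u=\theta-b\le d/400$. No point of $G$ is far from a query of $B_G$. By Theorem~\ref{thm:rect}, at most $s(u)$ points of $G$ have $\ip p{\bar B_G}\le\theta$. Therefore
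\[
\sum_{p\in G}\bigl(\theta-\ip p{\bar B_G}\bigr)\le2d\,s(u).
\]
Multiply by $\mu(B_G)$ and sum over $G$. The answers are disjoint and $\sum_G\mu(B_G)\le t$, so
\begin{equation}\label{eq:average}
\EE_{q\in\HH}\Bigl[\one_{\cQ}(q)\sum_{p\in S_q}\bigl(\theta-\ip pq\bigr)\Bigr]\le2d\,s(u)\,t.
\end{equation}

Each $p$ is near at least half of $\HH$. Since $\mu(\cQ)\ge0.6$, the queries $q\in\cQ$ with $p\in S_q$ have measure at least $0.1$. Also, $\EE_q|\ip pq|\le\sqrt d$. The left side of~\eqref{eq:average} is thus at least $n(0.1\,\theta-\sqrt d)=n\sqrt d$. Using $u^2/d\le18\eps^2d+800$, we conclude that
\[
t\ge\frac n{2\sqrt d\,s(u)}=\Omega\bigl(nd^{-6}e^{-18K\eps^2d}\bigr).\qedhere
\]
\end{proof}

For $\eps=0$, the queries are exact Hamming balls of radius $d/2$. This proves the lower bound in Theorem~\ref{thm:sep}.

Overlapping answers may count the deep points many times, so this averaging no longer works. We instead use smaller balls in a higher dimension, where big generators are almost never usable.

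\begin{theorem}\label{thm:overlap}
$Q_\cup(n,2n^{1+\delta},\eps)\ge n^{1-O(\eps^2+\eps\sqrt\delta)}$.
\end{theorem}
\begin{proof}
Let $C_1=128K$, and let $d$ be the least even integer that is at least $C_1(1+\sqrt\delta/\eps)\ln n$. We may assume that $\eps^2+\eps\sqrt\delta$ is small enough that $\eps\le1/100$ and $\eps^2d\le(\ln n)/100$.

Use radius $\sqrt{2d(1-6\eps)}$. A point is near exactly when $\ip pq\ge6\eps d$. Since $(1-6\eps)(1+\eps)^2\le1-3\eps$, a point that is not far has $\ip pq\ge3\eps d$.

The standard bound $2^{-d}\binom d{(1+x)d/2}\ge e^{-x^2d}/(d+1)$, applied with an admissible $x\in[6\eps,7\eps]$, shows that a uniform point is near a given query with probability at least
\[
\omega:=e^{-50\eps^2d}\ge n^{-1/2}.
\]
By a Chernoff bound and a union bound over $\HH$, with high probability every query has at least $\omega n/2$ near points. Fix $P$ with this property and those of Lemma~\ref{lem:sample}(b) and Theorem~\ref{thm:rect}.

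Call a generator $G$ \emph{big} if $|G|\ge d^{12}$. Let $B_G$ now be the set of all queries from which no point of $G$ is far. We claim that every big generator satisfies
\begin{equation}\label{eq:big}
|G|\,\mu(B_G)\le\frac{\omega n}{12m}.
\end{equation}
Assume that $B_G$ is nonempty. Put $\lambda=\ln(1/\mu(B_G))$ and
\[
\Lambda=\ln\frac{12m}{\omega n}\le\delta\ln n+51\eps^2d.
\]
It suffices to prove $\lambda\ge2\Lambda$ and $\lambda\ge2\ln|G|$. By~\eqref{eq:centroid} and Lemma~\ref{lem:sample}(b),
\begin{equation}\label{eq:two}
\ip{\overline{G'}}{\bar B_G}^2\le32\lambda\ln n\qquad\text{for all }G'\subseteq P\text{ with }|G'|\ge d.
\end{equation}

For the first inequality, take $G'=G$. The inner product is at least $3\eps d$, so
\[
\lambda\ge\frac{\eps^2d^2}{4\ln n}\ge\frac{C_1}4\bigl(\eps^2d+\delta\ln n\bigr)\ge2\Lambda.
\]

The second inequality is immediate if $B_G$ is not large, since then $\lambda\ge2\ln n$. Otherwise choose $u\ge0$ with $s(u)=|G|/2$. As $d^{12}\le|G|\le n$,
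\[
\frac{d\ln|G|}{2K}\le u^2\le\frac{d\ln n}K\le\Bigl(\frac d{400}\Bigr)^2.
\]
By Theorem~\ref{thm:rect} with $b=0$, at least half of the points of $G$ have $\ip p{\bar B_G}>u$. Taking these points as $G'$ in~\eqref{eq:two} gives
\[
\lambda\ge\frac{u^2}{32\ln n}\ge\frac{d\ln|G|}{64K\ln n}\ge2\ln|G|.
\]
This proves~\eqref{eq:big}.

By~\eqref{eq:big}, the big generators usable by a uniform query have expected total size at most $\omega n/12$. By Markov's inequality, this total is at most $\omega n/4$ for some good query. That query must cover at least $\omega n/4$ near points by generators of size less than $d^{12}$. Its cost is at least $\omega n/(4d^{12})=n^{1-O(\eps^2+\eps\sqrt\delta)}$.
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

From here through Section~\ref{sec:exact}, $P$ is arbitrary. We approximate a valid set using random signs and then correct the mistakes one at a time.

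A \emph{test of length $D$} is a Boolean function of the point signature $(f_i(p))_{i\le D}$ and the query signature $(g_i(q))_{i\le D}$. Let $T(q)$ be the set of points that pass the test for $q$. As in~\cite{CW89,KP26}, we represent sets by intervals in an ordering of $P$.

\begin{lemma}\label{lem:interval}
Fix a test of length $D$. There are structures in which every set that differs from some $T(q)$ in $h$ points is a disjoint union of
\begin{enumerate}
\item[(a)] $O((2^D+h)\log n)$ generators, with storage $2n$;
\item[(b)] $O((1+h)\log n)$ generators, with storage $2^{D+1}n$.
\end{enumerate}
Both structures contain all singletons.
\end{lemma}
\begin{proof}
A balanced binary tree on an ordering of $P$ has fewer than $2n$ nodes, and each interval is a disjoint union of $O(\log n)$ of them. Adding or removing a point increases the number of intervals in a set by at most one. For~(a), sort the points by signature, so that $T(q)$ consists of at most $2^D$ intervals. For~(b), use one ordering for each query signature, with the points of $T(q)$ first.
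\end{proof}

\begin{theorem}\label{thm:upper}
For $m=2n^{1+\delta}$,
\[
Q_\sqcup(n,m,\eps)\le n^{1-\Omega(\eps^2(1+\delta))}
\qquad\text{and}\qquad
Q_\cup(n,m,\eps)\le n^{1-\Omega(\eps^2+\eps\sqrt\delta)}.
\]
\end{theorem}
\begin{proof}
\emph{Disjoint answers.}
Use one $r$-vote as the test. Add the near points that fail it and remove the far points that pass it. By Lemma~\ref{lem:vote}(a), the expected number of corrections is at most $ne^{-\eps^2r/800}$.

If $\delta\le1$, take the largest odd $r\le\frac12\log_2n$ and use Lemma~\ref{lem:interval}(a). If $\delta>1$, take the largest odd $r\le\delta\log_2n$ and use Lemma~\ref{lem:interval}(b). In both cases the storage is at most $m$, and the expected cost is $\tilde O(\sqrt n+n^{1-\Omega(\eps^2(1+\delta))})$.

\emph{Overlapping answers.}
If $\delta\le\eps^2$, the previous bound suffices. Otherwise we concatenate and repeat, as in locality-sensitive hashing~\cite{HIM12,ALRW17}. The integers $r$ and $w$ are chosen below, and $\beta=\beta_r$. Take
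\[
L=\bigl\lceil(1/2+\beta)^{-w}\ln n\bigr\rceil=\tilde O(2^w)
\]
independent tests, each the conjunction of $w$ independent $r$-votes. Remove the far points from each passing set, and take the union of the results. Add as singletons any near points that passed no test.

By Lemma~\ref{lem:vote}(b), the expected number of added points is at most $1$. The expected total number of removals is at most
\[
nL2^{-w}=\tilde O\bigl(n(1+2\beta)^{-w}\bigr)=\tilde O(ne^{-\beta w}).
\]

If $\eps^2<\delta\le1$, take $w=\lfloor\frac\delta8\log_2n\rfloor$ and the largest odd $r\le1/\delta$. Apply Lemma~\ref{lem:interval}(a) to each test. The storage is $\tilde O(n^{1+\delta/8})$, and $L2^{rw}=\tilde O(n^{1/4})$.

If $\delta>1$, take $w=\lfloor\frac18\log_2n\rfloor$ and the largest odd $r\le\delta$. Apply Lemma~\ref{lem:interval}(b) to each test. The storage is $\tilde O(n^{1+(1+\delta)/8})$.

In both cases the storage is at most $m$, we have $r\le\eps^{-2}$, and $\beta w=\Omega(\eps\sqrt\delta\log n)$. The expected cost is $\tilde O(n^{1/4}+n^{1-\Omega(\eps\sqrt\delta)})$. This suffices because $\eps\sqrt\delta\ge\eps^2$.
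\end{proof}

\section{Range Counting with Subtraction}\label{sec:sub}

A single vote with error $e^{-k}$ reads about $k/\eps^2$ query signs, and its table is exponential in that number. With subtraction, we can get the same error from an integer combination of $2^{O(k/\eps)}$ tests, each reading only $O(k/\eps)$ signs.

\subsection{Approximate queries}

The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients. The next lemma combines two known ideas: interpolation at several scales, from the probabilistic polynomials of Alman and Williams~\cite{AW15}, and the amplification of a small bias by conjunctions~\cite{OW07}. The conjunctions keep the norm at $2^{O(k/\beta)}$, with no factor $\log(1/\beta)$ in the exponent.

\begin{lemma}\label{lem:coin}
Let $0<\beta\le1/2$ and let $k\ge1$ be an integer. There is an integer polynomial $F$ of degree at most $128k/\beta$ and norm at most $2^{300k/\beta}$ with the following property. For every $\phi\in[0,1]$, if the variables are independent bits of mean $\phi$, then with probability at least $1-(2/\beta)e^{-k/3}$,
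\[
F\in\{0,1\},\qquad F=0\ \text{ if }\phi\le\tfrac12,\qquad F=1\ \text{ if }\phi\ge\tfrac12+\beta.
\]
\end{lemma}
\begin{proof}
\emph{Construction.}
Let $W$ be the least power of two that is at least $1/\beta$, and let $w$ range over $1,2,4,\dots,W$. There are at most $2/\beta$ such values, and their sum is less than $4/\beta$. For each $w$, let $X_w$ be the sum of $N_w=k2^w$ products, each of $w$ fresh variables.

Let $\Phi$ be the polynomial of degree at most $32k$ that is $1$ on $\{0,\dots,2k-1\}$ and $0$ on $\{2k,\dots,32k\}$. Define
\[
F=1-\prod_w\Phi(X_w),
\]
written as a multilinear polynomial on Boolean inputs.

\emph{Size.}
Newton's interpolation formula gives $\Phi(X)=\sum_{j\le32k}c_j\binom Xj$. The $c_j$ are iterated differences of a $0/1$ sequence, so they are integers with $|c_j|\le2^j$. On Boolean inputs, $\binom{X_w}j$ is the $j$-th elementary symmetric polynomial of the $N_w$ products. Thus $\Phi(X_w)$ has integer coefficients, degree at most $32kw$, and norm at most
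\[
\sum_{j\le32k}2^j\binom{N_w}j\le2^{32k(w+1)}(1+2^{-w})^{N_w}\le2^{32k(w+1)}e^k\le2^{66kw}.
\]
Multiplying over $w$ gives the stated degree and norm.

\emph{Correctness.}
The variable $X_w$ is binomial with mean $k(2\phi)^w$. We apply Chernoff bounds in three cases.

If $\phi\le1/2$, every mean is at most $k$. Each $X_w$ is less than $2k$ except with probability $e^{-k/3}$, and then $F=0$.

Suppose that some mean is at least $4k$. This includes the case $\phi\ge1/2+\beta$, because $(1+2\beta)^W\ge4$. We have $2\phi\le2$, and doubling $w$ squares $(2\phi)^w$. So the first such mean is less than $16k$. The corresponding $X_w$ lies in $[2k,32k]$ except with probability $2e^{-k/3}$. Its factor then vanishes, and $F=1$ whatever the other factors are.

In the remaining case, all means are less than $4k$. Each $X_w$ is at most $32k$ except with probability $e^{-k/3}$. All factors are then $0$ or $1$, and so is $F$.
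\end{proof}

The guarantee $F\in\{0,1\}$ for intermediate $\phi$ ensures that a point that is neither near nor far is counted once or not at all. We now use $F$ to write the answers as a low-rank matrix plus a sparse one, in the spirit of~\cite{AW17}.

\begin{theorem}\label{thm:signed}
$Q_\pm(n,2n^{1+\delta},\eps)\le n^{1-\Omega(\eps\sqrt{1+\delta})}$. All coefficients in the answers have absolute value at most $n^{1/4}$, so each term takes $O(\log n)$ additions and subtractions.
\end{theorem}
\begin{proof}
\emph{Data structure.}
Take the largest odd $r\le1+\delta$, and put $\beta=\beta_r$ and $k=\lfloor\beta\log_2n/1500\rfloor$. The polynomial $F$ of Lemma~\ref{lem:coin} has norm at most $n^{1/5}$ and degree at most $\frac1{10}\log_2n$. Substitute independent $r$-votes on $(p,q)$ for its variables, and call the result $F(p,q)$.

Each monomial becomes a test of length at most $\frac r{10}\log_2n$. Store its passing set for every query signature, and store all singletons. The storage is at most $n^{1/5+(1+\delta)/10}+n\le2n^{1+\delta}$.

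\emph{Query.}
The function $p\mapsto F(p,q)$ is an integer combination of at most $n^{1/5}$ generators, one for each monomial. Call $p$ \emph{exceptional} if $F(p,q)\notin\{0,1\}$, if $p$ is near and $F(p,q)=0$, or if $p$ is far and $F(p,q)=1$. Correct each exceptional point by adding a multiple of its singleton, with coefficient of absolute value at most $n^{1/5}+1$. The result is the indicator of a valid set.

For fixed $p$ and $q$, the votes are independent bits with a common mean. By Lemmas~\ref{lem:vote}(b) and~\ref{lem:coin}, the expected number of exceptional points is at most $(2n/\beta)e^{-k/3}=n^{1-\Omega(\beta)}$. Finally, $\beta=\Omega(\eps\sqrt{1+\delta})$.
\end{proof}

\subsection{Exact queries}\label{sec:exact}

In dimension $O(\log n)$, one more interpolation removes the fuzzy boundary. This step follows~\cite{AW15} closely. The next theorem completes the proof of Theorem~\ref{thm:sep}.

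\begin{theorem}\label{thm:exact}
For every $\gamma>0$ there is $c>0$ such that the following holds for sufficiently large $n$ and even $d\le\gamma\log_2n$. Every $n$-point set $P\subseteq\HH$ has a structure with storage $2n$ in which, for every $q\in\HH$, the set $\{p\in P:\ip pq\ge0\}$ has a signed answer of cost at most $n^{1-c}$.
\end{theorem}
\begin{proof}
Let $z_i=\one[p_i=q_i]$ and $a=\sum_iz_i$. We must represent $\one[a\ge d/2]$. Fix a small constant $\beta\le1/2$. Let $a_0,\dots,a_0+\ell$ be the integers at distance less than $\beta d$ from $d/2$, so that $\ell\le2\beta d$.

Newton's formula gives $\Psi=\sum_{j\le\ell}c_j\binom{a-a_0}j$, with integers $|c_j|\le2^j$, that equals $\one[a\ge d/2]$ on this window. Here $\binom{a-a_0}j$ is the coefficient of $x^j$ in $(1+x)^{-a_0}\prod_i(1+z_ix)$. It is an integer polynomial in the $z_i$ of degree at most $j$. Taking absolute values and setting $x=\beta$ bounds its norm by $\beta^{-j}(1-\beta)^{-2d}$. Hence $\Psi$ has norm at most
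\[
(d+1)(2/\beta)^{2\beta d}e^{4\beta d}.
\]
Choose $\beta$, depending only on $\gamma$, so that $\Psi$ has norm at most $n^{1/20}$ and degree at most $\frac1{20}\log_2n$. For $k=\lfloor\beta\log_2n/6000\rfloor$, the polynomial $F$ of Lemma~\ref{lem:coin} obeys the same two bounds.

Obtain $F_+$ by replacing each variable of $F$ with $z_i$, for an independent uniform index $i$. Obtain $F_-$ in the same way from the bits $1-z_i$. Set
\[
E=F_++(1-F_+)(1-F_-)\Psi.
\]
Suppose that the conclusion of Lemma~\ref{lem:coin} holds for both $F_+$ and $F_-$. If $a\ge d/2$, then $F_-=0$, and either $F_+=1$ or $a$ is in the window. In both cases $E=1$. If $a<d/2$, then $F_+=0$, and either $F_-=1$ or $a$ is in the window. In both cases $E=0$. So $E$ is wrong on a fixed pair $(p,q)$ with probability $n^{-\Omega(\beta)}$.

The function $E$ is an integer combination of $O(n^{3/20})$ conjunctions of the bits $z_i$ and $1-z_i$. Each depends on at most $\frac3{20}\log_2n$ coordinates of $q$. Tabulating them takes $O(n^{3/10})$ generators. Correcting the wrong points by singletons gives expected cost $n^{1-\Omega(\beta)}$.

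Finally, take $d+1$ independent copies that share the singletons. A query exceeds twice its expected cost in every copy with probability at most $2^{-d-1}$. Some choice of the copies therefore serves all $2^d$ queries.
\end{proof}

\subsection{A limit on subtraction}

We finish by showing that, with coefficients of the size used above, query cost $n^{o(1)}$ still requires storage $n^{\Omega(1/\eps^2)}$. The valid sets must correlate with a rapidly oscillating function of the distance, whereas a generator used by many queries cannot.

\begin{theorem}\label{thm:limit}
There is an $n$-point set with the following property. If a structure with storage $m=2n^{1+\delta}$ gives signed answers with $\sum_i|\lambda_i|\le M$ to $2/3$ of the queries in $\HH$, then
\[
M\ge n^{1/2-O(\eps\sqrt{1+\delta})}.
\]
\end{theorem}
\begin{proof}
Use the dimension and radius of Theorem~\ref{thm:disjoint}. We may assume $\eps\le1/3$ and $M\le n$. Let $a(x,q)$ be the number of coordinates on which $x$ and $q$ agree. Put $\theta_0=\sqrt{48\ln n/d}<0.3$. For a large set $B$ and $\theta\in[\theta_0,2\theta_0]$, define
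\[
\psi_{B,\theta}(x)=\EE_{q\in B}\,e^{\mathrm i\theta a(x,q)}.
\]

\emph{Generators have small correlation.}
We claim that, with high probability, for all large $B$ and all multiples $\theta$ of $1/(dn)$ in $[\theta_0,2\theta_0]$,
\begin{equation}\label{eq:energy}
\sum_{p\in P}|\psi_{B,\theta}(p)|^2\le d^4.
\end{equation}
Write $\psi=\psi_{B,\theta}$, and let $h$ be the Hamming distance between two independent uniform elements of $B$. By Hoeffding's inequality, $\Pr[h<d/4]\le e^{-d/8}/\mu(B)$. Therefore
\[
\EE_{x\in\HH}|\psi(x)|^2=\EE(\cos\theta)^h\le e^{-\theta_0^2d/8}+e^{-d/8+d/200}\le2n^{-6}.
\]

Let $\tau\in[1/n,1]$ be a power of two, and put $k=\lceil72d/\tau^2\rceil$. Apply Hoeffding's inequality to the real and imaginary parts, with a union bound over $\HH$. It shows that the average $\hat\psi$ over some sample of $k$ queries from $B$ is within $\tau/4$ of $\psi$ everywhere. The set $\{|\hat\psi|\ge3\tau/4\}$ contains $\{|\psi|\ge\tau\}$. It is contained in $\{|\psi|\ge\tau/2\}$, which has measure at most $8n^{-4}\le n^{-2}$.

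There are at most $2^{2dk}$ choices of the sample and of $\theta$. By Lemma~\ref{lem:sample}(a), with high probability $O(d^2/\tau^2)$ points of $P$ have $|\psi(p)|\ge\tau$, simultaneously for all $B$, $\theta$ and $\tau$. Summing over $\tau$ bounds the left side of~\eqref{eq:energy} by $O(d^2\log n)$, which proves the claim. Fix such a set $P$.

Merge repeated generators in each answer. For each generator $G$ and nonzero integer $|\lambda|\le n$, consider the good queries in which $G$ has coefficient $\lambda$. Apply Lemma~\ref{lem:prune} to these at most $2nm$ sets, and let $B_{G,\lambda}$ be their intersections with $\cQ$. Put $a_0=\lceil(1-3\eps)d/2\rceil$ and
\[
R(z)=\frac1n\,\EE_{q\in\HH}\Bigl[\one_{\cQ}(q)\sum_{p\in S_q}z^{a(p,q)-a_0}\Bigr].
\]
Valid sets contain no far point, so $R$ is a polynomial of degree at most $d$. Its coefficients are nonnegative and sum to at most $1$. For $\theta$ as in~\eqref{eq:energy}, Cauchy--Schwarz gives
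\[
|R(e^{\mathrm i\theta})|\le\frac1n\sum_{B_{G,\lambda}\ne\emptyset}|\lambda|\,\mu(B_{G,\lambda})\Bigl|\sum_{p\in G}\psi_{B_{G,\lambda},\theta}(p)\Bigr|\le\frac{Md^2}{\sqrt n}.
\]
The map $\theta\mapsto R(e^{\mathrm i\theta})$ is $d$-Lipschitz. Hence $|R(e^{\mathrm i\theta})|\le\Gamma:=(Md^2+1)/\sqrt n$ for all $\theta\in[\theta_0,2\theta_0]$.

\emph{Valid sets have large correlation.}
Let $z_0=1-1/\sqrt d$. For each $p$, the queries $q\in\cQ$ with $0\le\ip pq\le3\sqrt d$ have measure at least $0.1-e^{-4.5}\ge0.08$. For these queries, $p\in S_q$ and $a(p,q)-a_0\le\frac32(\sqrt d+\eps d)$. As $z_0\ge e^{-2/\sqrt d}$, we obtain
\[
\ln R(z_0)\ge-6-3\eps\sqrt d.
\]
Since $\ln|R|$ is subharmonic,
\[
\ln R(z_0)\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-z_0^2}{|e^{\mathrm i\theta}-z_0|^2}\,\ln|R(e^{\mathrm i\theta})|\,d\theta.
\]
The integrand is nonpositive. On $[\theta_0,2\theta_0]$, the kernel is at least $1/(5\theta_0^2\sqrt d)$, so this interval has weight at least $1/(10\pi\theta_0\sqrt d)\ge1/(220\sqrt{\ln n})$. It follows that
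\[
\Gamma\ge\exp\bigl(-220\sqrt{\ln n}\,(6+3\eps\sqrt d)\bigr)=n^{-O(\eps\sqrt{1+\delta})}.
\]
Solving for $M$ proves the theorem.
\end{proof}

\appendix
\section{Proofs for Section~\ref{sec:prel}}\label{app}

\subsection{Proof of Lemma~\ref{lem:sample}}

For~(a), a fixed set of measure at most $n^{-2}$ contains at least $k$ of the points with probability at most $\binom nkn^{-2k}\le n^{-k}$. Take a union bound.

For~(b), fix a $\frac12$-net of the unit sphere with at most $5^d$ vectors. For a net vector $z$ and a fixed set of $j$ indices, Hoeffding's inequality shows that the centroid of the corresponding points has inner product greater than $2\sqrt{\ln n}$ with $z$ with probability at most $n^{-2j}$. The total failure probability is at most $\sum_{j\ge d}5^dn^jn^{-2j}=o(1)$. The norm of a vector is at most twice its largest inner product with a net vector, which proves the claim.\qed

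\subsection{Proof of Lemma~\ref{lem:vote}}

Choose independently a standard Gaussian vector $\xi$, a uniform $\vartheta\in[0,2\pi]$, and uniform $U,V\in[-1,1]$. Define
\[
f_0(p)=\sgn\bigl(\cos(\ip\xi p+\vartheta)-U\bigr),\qquad
g_0(q)=\sgn\bigl(\cos(\ip\xi q+\vartheta)-V\bigr).
\]
Then $\EE f_0(p)g_0(q)=h(\|p-q\|)$, where $h(x)=\frac12e^{-x^2/2}$. The function $h$ is decreasing on $[0,\infty)$, and $h(1)-h(1+\eps)\ge e^{-2}\eps$.

Let $h_0=(h(1)+h(1+\eps))/2<0.31$. With probability $h_0/(1+h_0)$, let $(f,g)$ be the constant pair $(1,-1)$. Otherwise let it be $(f_0,g_0)$. Then
\[
\EE f(p)g(q)=\frac{h(\|p-q\|)-h_0}{1+h_0}.
\]
This is at least $\alpha:=\eps/20$ for near pairs and at most $-\alpha$ for far pairs. Hoeffding's inequality bounds the error of an $r$-vote by $e^{-\alpha^2r/2}$, which proves~(a).

For~(b), let $J(x)$ be the probability that $r$ independent signs of mean $x$ have positive sum. The function $J$ is increasing, $J(0)=1/2$, and for $0\le x\le1/\sqrt r$,
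\[
J'(x)=\frac r{2^r}\binom{r-1}{(r-1)/2}(1-x^2)^{(r-1)/2}\ge\frac r2\cdot\frac1{\sqrt{2r}}\cdot\frac12\ge\frac{\sqrt r}6.
\]
Since $\alpha\le1/\sqrt r$, we get $J(\alpha)\ge1/2+\eps\sqrt r/120$, while $J(-\alpha)\le1/2$.\qed

\end{document}
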